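\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\lfrak}{\mathfrak{l}}
\newcommand{\Up}{U_q(\mathfrak{n}_+)}
\newcommand{\Um}{U_q(\mathfrak{n}_-)}
\newcommand{\Ubar}{\overline{U}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\hght}{\mathrm{ht}}
\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}

\title{A Short Proof of the Heckenberger--Kolb Duality\\
for Quantized Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heckenberger and Kolb identified the locally finite part of the dual coalgebra
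of a quantized irreducible flag manifold with a quotient $\Ubar$ of
$U_q(\gfrak)$. A short proof is given which needs neither a presentation of the
coordinate ring nor the coradical filtration of $\Ubar$. It applies to all
generalized flag manifolds and all $q$ which are not roots of unity.

As a consequence the classification of irreducible covariant first order
differential calculi extends to all quantized flag manifolds.
\end{abstract}

\section{Introduction}
Let $U=U_q(\gfrak)$ be the quantized enveloping algebra of a complex simple Lie
algebra, where $q\in\C\setminus\{0\}$ is not a root of unity. A set $S$ of
simple roots determines a Levi subalgebra $K=U_q(\lfrak_S)$ of $U$. Attached to
it are the algebra $\B=\C_q[G/L_S]$ of $K$-invariants in $\cA=\C_q[G]$ and the
coalgebra $\Ubar=U/UK^+$. For irreducible flag manifolds I.~Heckenberger and
S.~Kolb proved in \cite[Thm.~6.5]{HK04} that each of them can be recovered from
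the other:
\begin{align*}
  \Ubar&=F(\B^\circ,K):=\{\phi\in\B^\circ\,|\,\dim(K\phi)<\infty\},\\
  \B&=\{b\in\Ubar^\ast\,|\,\dim(b\ra U)<\infty\}.
\end{align*}
Here $\B^\circ$ consists of the functionals on $\B$ which vanish on an ideal of
finite codimension. The purpose of this paper is to give a simpler proof, valid
for arbitrary $S$ (Theorem \ref{main}).

The difficult inclusion is $F(\B^\circ,K)\subset\Ubar$. In \cite{HK04} it is
obtained by presenting $\B$ in terms of generators and relations, classifying
its finite dimensional irreducible graded representations, computing the
coradical filtration of $\Ubar$ in a PBW basis, and estimating the dimensions
of $\B/(\B^+)^k$. The last two steps use the irreducibility of the flag
manifold. New descriptions of the resulting differential calculi have recently
been given in \cite{Ben}, \cite{Tan}, but we know of no other proof of the
duality.

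None of these four steps is needed below. They are replaced by the identity
\begin{align*}
  \B a\cA=\cA
\end{align*}
for certain highest weight matrix coefficients $a$, which is a consequence of
the linear term of the $R$-matrix. A functional on $\B$ is given by a sequence
of vectors in modules $V(n\lambda)^\ast\ot V(n\lambda)$. For a locally finite
functional the identity shows that these vectors have bounded depth, and hence
come from a single element of $\Ubar$. The coradical filtration and the graded
duality, which are results of \cite{HK04} in their own right, are not reproved.

Several ingredients are known. The passage from $K$ to its Cartan part and the
use of the modules $V(n\lambda)^\ast\ot V(n\lambda)$ are taken from
\cite{HK04}. Lemma \ref{cyclic} is a filtered form of Lusztig's presentation of
such tensor products \cite[23.3]{Lus}, whose classical version goes back to
\cite{PRV}. The generators of $\B$ which it yields were found in \cite{DS},
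\cite{Sto}, see also \cite[Prop.~3.2]{HK04}. Triangular commutation relations
are a standard tool for studying ideals of $\cA$ \cite{LS}, \cite[Ch.~9]{Jos}.
Apart from the textbook facts recalled in Section \ref{qflag}, everything
needed for Theorem \ref{main} is proved here.

The paper is arranged in the following way. Section \ref{qflag} fixes the
notation. In Section \ref{coalg} the coalgebra $\Ubar$ is compared with the
above tensor products. Section \ref{ideals} contains the new argument, and the
duality is deduced in Section \ref{duality}. Section \ref{calc} treats the
application to differential calculi.

We write $\varDelta c=c_{(1)}\ot c_{(2)}$, $\vep$, and $\kappa$ for coproduct,
counit, and antipode, and $X^+=X\cap\ker\vep$. A product of subspaces means the
linear span of all products. Ideals are two-sided.

\section{Quantum Groups and Matrix Coefficients}\label{qflag}
The conventions are those of \cite{HK04}. Let $\alpha_1,\dots,\alpha_r$ be the
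simple roots, $\omega_1,\dots,\omega_r$ the fundamental weights, and $(a_{ij})$
the Cartan matrix. Let $Q\subset P$ be the root and weight lattices, $Q^+$ the
monoid generated by the $\alpha_i$, and $\hght(\sum n_i\alpha_i)=\sum n_i$. The
invariant form is scaled to be integral on $P$, and
$q_i=q^{(\alpha_i,\alpha_i)/2}$. The algebra $U$ is generated by commuting
invertible elements $K_i$ and by elements $E_i,F_i$, subject to the quantum
Serre relations and
\begin{gather*}
  K_iE_j=q^{(\alpha_i,\alpha_j)}E_jK_i,\quad
  K_iF_j=q^{-(\alpha_i,\alpha_j)}F_jK_i,\quad
  [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\end{gather*}
The $K_i$ are group-like and
\begin{align}\label{cop}
  \varDelta E_i=E_i\ot K_i+1\ot E_i,\qquad
  \varDelta F_i=F_i\ot 1+K_i^{-1}\ot F_i.
\end{align}
The subalgebras generated by the $E_i$, the $F_i$, and the $K_i^{\pm1}$ are
denoted by $\Up$, $\Um$, and $U^0$. A vector has weight $\mu\in P$ if each
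$K_i$ acts on it by $q^{(\mu,\alpha_i)}$. Weights in $U$ refer to conjugation.
A finite dimensional module spanned by weight vectors is of type 1. The dual of
a module is a module via $(ug)(w)=g(\kappa(u)w)$.

The following facts hold for any semisimple $\gfrak$, see \cite[Chs.~5--8]{Jan},
\cite[4.3]{Jos}, \cite[Ch.~8]{KS}.
\begin{itemize}
\item[(F1)] The $E_i$ and $F_i$ act nilpotently on finite dimensional modules.
  Modules of type 1 are completely reducible.
\item[(F2)] For dominant $\mu=\sum m_i\omega_i$ the irreducible module $V(\mu)$
  of highest weight $\mu$ is finite dimensional. The actions on a highest
  weight vector of $V(\mu)$ and a lowest weight vector of $V(\mu)^\ast$ give
  isomorphisms
  \begin{align*}
    V(\mu)&\cong\Um\big/\textstyle\sum_i\Um F_i^{m_i+1},\\
    V(\mu)^\ast&\cong\Up\big/\textstyle\sum_i\Up E_i^{m_i+1}.
  \end{align*}
\item[(F3)] There is a family of elements $x_t\in\Up$, $y_t\in\Um$ of weights
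  $\beta_t$ and $-\beta_t$, finitely many for each value of $\beta_t\in Q^+$,
  such that
  \begin{align*}
    \hat R(w\ot w')=\sum_t q^{(\mu+\beta_t,\mu'-\beta_t)}\,y_tw'\ot x_tw
    \qquad(w,w'\text{ of weights }\mu,\mu')
  \end{align*}
  defines a $U$-module map $W\ot W'\to W'\ot W$ for all $W,W'$ of type 1. The
  only pair $(x_t,y_t)$ with $\beta_t=0$ is $(1,1)$, and the only pair with
  $\beta_t=\alpha_i$ is $(E_i,(q_i-q_i^{-1})F_i)$.
\end{itemize}

The Hopf algebra $\cA\subset U^\ast$ is spanned by the matrix coefficients
$c_{g,w}(u)=g(uw)$, where $w\in W$, $g\in W^\ast$, and $W$ is of type 1. One has
$c_{g,w}c_{g',w'}=c_{g\ot g',w\ot w'}$. The actions $(x\la c\ra y)(u)=c(yux)$
on $U^\ast$ make $\cA$ a left and a right $U$-module algebra, and
$x\la c_{g,w}\ra y=c_{g\circ y,xw}$. Weights in $\cA$ refer to the left action.
We say that $c$ has \emph{degree} $\nu$ if $c\ra K_i=q^{(\nu,\alpha_i)}c$ for
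all $i$. If $c,c'\in\cA$ have weights $\mu,\mu'$ and degrees $\nu,\nu'$, then
\begin{align}\label{RTT}
  q^{(\nu,\nu')}\sum_t(c\ra x_t)(c'\ra y_t)
  =\sum_t q^{(\mu+\beta_t,\mu'-\beta_t)}(y_t\la c')(x_t\la c).
\end{align}
Indeed, for $c=c_{g,w}$ and $c'=c_{g',w'}$ this is the result of applying
$g'\ot g$ to $\hat R(u(w\ot w'))=u\hat R(w\ot w')$.

Fix any subset $S\subset\{1,\dots,r\}$. Let $K$ be the Hopf subalgebra generated
by $U^0$ and the $E_j,F_j$ with $j\in S$, and put
\begin{align*}
  \B=\{b\in\cA\,|\,k\la b=\vep(k)b\text{ for all }k\in K\},\qquad
  \Ubar=U/UK^+.
\end{align*}
Thus $\B=\cA\cap\Ubar^\ast$. This subalgebra satisfies $\B\ra U\subset\B$ and
$\varDelta\B\subset\cA\ot\B$. It is graded by degree,
$\B=\bigoplus_{\beta\in Q}\B_\beta$, and $\B_\beta$ vanishes on the elements of
$U$ of any weight other than $\beta$. By (F1) for the semisimple part of
$\lfrak_S$, finite dimensional $K$-modules spanned by weight vectors are
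completely reducible. Hence $\cA=\B\oplus(K^+\la\cA)$. Both summands are left
$\B$-modules, because left multiplication by $\B$ commutes with the action of
$K$. Consequently
\begin{align}\label{contract}
  J\cA\cap\B=J\qquad\text{for every ideal $J$ of $\B$.}
\end{align}

Set $\lambda=\sum_{s\notin S}\omega_s$. Whenever an integer $n\ge1$ is given, we
write $V=V(n\lambda)$ and choose a highest weight vector $v\in V$ and a lowest
weight vector $f\in V^\ast$ with $f(v)=1$. The lines $\C v$ and $\C f$ are
mutually dual $K$-modules, so
\begin{align*}
  \xi_n:=f\ot v\in W_n:=V^\ast\ot V
\end{align*}
is $K$-invariant. Regarding elements of $V$ as functionals on $V^\ast$, we obtain
a subspace
\begin{align*}
  \B(n):=\mathrm{Lin}_\C\{c_{h,f}\,c_{g,v}=c_{h\ot g,\xi_n}\,|\,
  h\in V,\ g\in V^\ast\}\subset\B.
\end{align*}
If $h\in V$ has weight $n\lambda-\beta$ and $g\in V^\ast$ has weight
$-n\lambda+\gamma$, then
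\begin{align}\label{degree}
  c_{h,f}\,c_{g,v}\in\B_{\beta-\gamma},
\end{align}
and we call $\hght(\beta)$ and $\hght(\gamma)$ the \emph{depths} of $h$ and $g$.
Depths are added in tensor products, and $W_{n,k}\subset W_n$ denotes the span
of the tensors of depth at most $k$.

\section{The Coalgebra $\Ubar$}\label{coalg}
Let $\Ubar_k$ be the span of the classes of all words of length at most $k$ in
the letters $E_i,F_i$, and let $\Ubar_{-1}=0$. A factor $K_i^{\pm1}$ can be moved
to the right end of a word at the cost of a scalar, and can then be omitted.
Therefore $\Ubar=\bigcup_k\Ubar_k$, and interchanging adjacent letters $E_i$ and
$F_j$ in a word of length $k$ does not change its class modulo $\Ubar_{k-1}$.
Let $N_n\subset\Ubar$ be the $U$-submodule generated by the classes of
$E_s^{n+1}$ and $F_s^{n+1}$, $s\notin S$.

\begin{lemma}\label{cyclic}
  The map $\rho_n:\Ubar\to W_n$, $u\mapsto u\xi_n$, has kernel $N_n$. For
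  $k\le n$ it restricts to a bijection $\Ubar_k\to W_{n,k}$.
\end{lemma}
\begin{proof}
Choose a set $X$ of words in the $E_i$ and a set $Y$ of words in the $F_i$ such
that $(xf)_{x\in X}$ and $(yv)_{y\in Y}$ are bases of $V^\ast$ and $V$. Let
$Z_k\subset\Ubar_k$ be spanned by the classes of the words $xy$ of length at
most $k$ with $x\in X$, $y\in Y$. By (\ref{cop}) the vector $xy\,\xi_n$ is a
nonzero multiple of $xf\ot yv$ plus terms of smaller depth. Hence $\rho_n$ maps
$Z_k$ bijectively onto $W_{n,k}$. Moreover $\rho_n(N_n)=0$ by (\ref{cop}) and
(F2). So it is enough to show that
\begin{align*}
  \Ubar_k\subset Z_k+N_n\quad\text{for all $k$},\qquad
  \Ubar_k=Z_k\quad\text{for $k\le n$}.
\end{align*}

By induction on $k$ we may calculate modulo $\Ubar_{k-1}$. A word of length $k$
is then congruent both to $xy$ and to $yx$, where $x$ is a word in the $E_i$ and
$y$ is a word in the $F_i$. By (F2), $y$ is a linear combination of words of the
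same length which belong to $Y$, or end in $F_j$ with $j\in S$, or end in
$F_s^{n+1}$ with $s\notin S$. Words of the second kind contribute zero to the
class of $xy$. Words of the third kind contribute elements of $N_n$ and do not
occur if $k\le n$. Thus we may assume $y\in Y$. The same argument, applied to
the factor $x$ of $yx$, allows us to assume also $x\in X$. But then the class of
$xy$ lies in $Z_k$.
\end{proof}

\begin{proposition}\label{union}
  The algebra $\B$ separates the elements of $\Ubar$. One has
  $\B(n)\subset\B(n+1)$ and
  \begin{align*}
    \bigcup_n\B(n)=\B=\{b\in\Ubar^\ast\,|\,\dim(b\ra U)<\infty\}.
  \end{align*}
\end{proposition}
\begin{proof}
The space $\B(n)$ is the image of the transpose of $\rho_n$. By Lemma
\ref{cyclic} it separates $\Ubar_n$ and equals the annihilator of $N_n$ in
$\Ubar^\ast$. As $N_{n+1}\subset N_n$, the spaces $\B(n)$ increase. Each of the
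three displayed sets is clearly contained in the next. Finally, let
$b\in\Ubar^\ast$ with $\dim(b\ra U)<\infty$. By (F1) there is an $n$ such that
all $E_s^{n+1}$ and $F_s^{n+1}$ annihilate $b\ra U$. Then $b(N_n)=0$, that is,
$b\in\B(n)$.
\end{proof}

\begin{lemma}\label{Kfinite}
  Every $u\in\Ubar$ satisfies $\dim(Ku)<\infty$.
\end{lemma}
\begin{proof}
We use a familiar property of the adjoint action
$\ad(k)x=k_{(1)}x\kappa(k_{(2)})$. For $j\in S$ and $s\notin S$ the relations of
$U$ read
\begin{align*}
  \ad(E_j)F_s&=0,& \ad(F_j)^{1-a_{js}}F_s&=0,\\
  \ad(F_j)(E_sK_s^{-1})&=0,& \ad(E_j)^{1-a_{js}}(E_sK_s^{-1})&=0.
\end{align*}
By (F2) for the semisimple part of $\lfrak_S$, the $\ad(K)$-module $M$ generated
by $1$ and all $F_s$, $E_sK_s^{-1}$, $s\notin S$, is finite dimensional. Since
$KM\subset MK$ and since $M$ and $K$ generate $U$, the images of the powers
$M^m$ are finite dimensional $K$-submodules which exhaust $\Ubar$.
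\end{proof}

\section{Graded Ideals of $\C_q[G/L_S]$}\label{ideals}
In this section $n\ge1$ is arbitrary and $a:=c_{f,v}$ is the highest weight
matrix coefficient of $V=V(n\lambda)$.

\begin{lemma}\label{key}
  $\B a\cA=\cA$.
\end{lemma}
\begin{proof}
Since $K\la a=\C a$, the space $\B a\cA$ is stable under the left action of $K$.
Hence
\begin{align*}
  V':=\{w\in V\,|\,c_{f,w}\in\B a\cA\}
\end{align*}
is a $K$-submodule of $V$ containing $v$. In particular it is spanned by weight
vectors. Let $w\in V'$ have weight $\mu$ and let $s\notin S$. We claim that
$F_sw\in V'$.

Apply (\ref{RTT}) to $c=b\in\B_\beta$ and $c'=c_{f,w}$. As $f\circ y_t=0$ for
$\beta_t\neq0$, this gives
\begin{align*}
  \sum_t q^{(\beta_t,\mu-\beta_t)}\,c_{f,y_tw}\,(x_t\la b)
  =q^{(\beta,n\lambda)}\,b\,c_{f,w}.
\end{align*}
So the left hand side lies in $\B a\cA$ for every $b\in\B$. Because
$\varDelta\B\subset\cA\ot\B$, we may replace $b$ by $b_{(2)}$ and multiply by
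$\kappa^{-1}(b_{(1)})$ from the right. In view of
\begin{align*}
  (x\la b_{(2)})\,\kappa^{-1}(b_{(1)})
  =b_{(3)}(x)\,b_{(2)}\kappa^{-1}(b_{(1)})=b(x)1
\end{align*}
the result is
\begin{align*}
  \sum_t q^{(\beta_t,\mu-\beta_t)}\,b(x_t)\,y_tw\in V'
  \qquad\text{for all $b\in\B$.}
\end{align*}
Since $E_s\xi_n\neq0$, there is $b\in\B_{\alpha_s}$ with $b(E_s)\neq0$. For this
$b$ only the term with $\beta_t=\alpha_s$ remains. As $q_s-q_s^{-1}\neq0$, the
claim follows.

Thus $V'$ is stable under all $F_i$, so $V'=V$. With dual bases $(w_i)$ of $V$
and $(g_i)$ of $V^\ast$ one concludes
$1=a_{(1)}\kappa(a_{(2)})=\sum_i c_{f,w_i}\kappa(c_{g_i,v})\in\B a\cA$.
\end{proof}

The point of the next statement is that the bound does not depend on $n$.

\begin{proposition}\label{depth}
  Let $J$ be an ideal of $\B$ and $d\ge0$ an integer such that
  $\B_\beta\subset J$ whenever $|\hght(\beta)|>d$. If the depths of the weight
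  vectors $h\in V$ and $g\in V^\ast$ add up to more than $3d$, then
  $c_{h,f}\,c_{g,v}\in J$.
\end{proposition}
\begin{proof}
If $h$ has depth at most $d$, then $g$ has depth greater than $2d$ and
(\ref{degree}) applies. It remains to show that $Dc_{g,v}\subset J$, where $D$ is
the span of all $c_{h,f}$ with $h$ of depth greater than $d$.

By (\ref{degree}) one has $Da\subset J$. Next apply (\ref{RTT}) to
$c=b\in\B_\beta$ and $c'=c_{h,f}$. As $y_tf=0$ for $\beta_t\neq0$, the right
hand side is $c_{h,f}\,b$. The left hand side is a multiple of
$\sum_t(b\ra x_t)\,c_{\kappa(y_t)h,f}$, and $\kappa(y_t)$ does not decrease the
depth of $h$. Hence $D\B\subset\B D$. Now Lemma \ref{key} yields
\begin{align*}
  D\subset D\B a\cA\subset\B Da\cA\subset J\cA.
\end{align*}
Therefore $Dc_{g,v}\subset J\cA\cap\B=J$ by (\ref{contract}).
\end{proof}

\section{The Duality Theorem}\label{duality}
Let $U$ act on $\B^\ast$ by $(u\phi)(b)=\phi(b\ra u)$. By Proposition
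\ref{union}, evaluation embeds $\Ubar$ into $\B^\ast$ as a $U$-submodule. The
formula $(bb')(u)=b(u_{(1)})b'(u_{(2)})$ shows that $\Ubar$ is a subcoalgebra of
$\B^\circ$. Define $F(\B^\circ,U^0)$ like $F(\B^\circ,K)$, with $U^0$ in place
of $K$.

\begin{theorem}\label{main}
  Let $q\in\C\setminus\{0\}$ not be a root of unity and let $S$ be arbitrary.
  Then
  \begin{itemize}
  \item[1)] $F(\B^\circ,K)=F(\B^\circ,U^0)=\Ubar$,
  \item[2)] $\B=\{b\in\Ubar^\ast\,|\,\dim(b\ra U)<\infty\}$.
  \end{itemize}
\end{theorem}
\begin{proof}
Statement 2) is part of Proposition \ref{union}, and Lemma \ref{Kfinite} gives
$\Ubar\subset F(\B^\circ,K)\subset F(\B^\circ,U^0)$.

Let $\phi\in F(\B^\circ,U^0)$. The $K_i^{\pm1}$ act on $\B$ by algebra
automorphisms. Hence $U^0\phi$ is a finite dimensional subspace of $\B^\circ$,
and the largest ideal $J$ on which it vanishes has finite codimension and is
$U^0$-stable. Thus $J$ is graded and contains all but finitely many $\B_\beta$.
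Choose $d$ as in Proposition \ref{depth}.

For each $n$ define $\eta_n\in W_n$ by
\begin{align*}
  (h\ot g)(\eta_n)=\phi(c_{h,f}\,c_{g,v}),\qquad h\in V,\ g\in V^\ast.
\end{align*}
An element $u\in\Ubar$ agrees with $\phi$ on $\B(n)$ if and only if
$u\xi_n=\eta_n$. Proposition \ref{depth} says that $\eta_n\in W_{n,3d}$. By
Lemma \ref{cyclic} there is, for every $n>3d$, exactly one $u_n\in\Ubar_{3d}$
which agrees with $\phi$ on $\B(n)$. Since $\B(n)\subset\B(n+1)$, uniqueness
gives $u_{n+1}=u_n$. This element agrees with $\phi$ on $\bigcup_n\B(n)=\B$.
\end{proof}

\section{Application to Differential Calculus}\label{calc}
The duality was used in \cite[Thm.~7.2]{HK04} to classify irreducible covariant
first order differential calculi. We show that this application does not require
the coradical filtration either. For constructions of calculi beyond the
irreducible flag manifolds see \cite{Mat}, \cite{OS}.

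Since $K$ is a Hopf subalgebra acting semisimply on modules of type 1,
\cite[Cor.~5]{HK03} applies. It states that the finite dimensional left covariant
first order differential calculi over $\B$ correspond bijectively to the finite
dimensional subspaces $T^\vep\subset\B^\circ$ with
\begin{align}\label{tangent}
  \vep\in T^\vep,\qquad\varDelta T^\vep\subset T^\vep\ot\B^\circ,\qquad
  KT^\vep\subset T^\vep.
\end{align}
The quantum tangent space of the calculus is $\{\phi\in T^\vep\,|\,\phi(1)=0\}$.
The calculus is irreducible if $T^\vep$ is minimal among such subspaces different
from $\C\vep$. We write $\bar x$ for the class of $x$ in $\Ubar$, so that
$\bar1=\vep$. The primitive elements, defined by
$\varDelta u=u\ot\bar1+\bar1\ot u$, form a $K$-submodule $P(\Ubar)$ which
vanishes on $(\B^+)^2$.

\begin{lemma}\label{prim}
  The irreducible $K$-submodules of $P(\Ubar)$ are the pairwise distinct modules
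  $K\bar E_s$ and $K\bar F_s$, $s\notin S$.
\end{lemma}
\begin{proof}
The elements $\bar E_s$ and $\bar F_s$ are nonzero and primitive. They are lowest
and highest weight vectors for $K$, so by Lemma \ref{Kfinite} and complete
reducibility they generate irreducible modules. These are distinguished by their
weights.

Conversely, let $T\subset P(\Ubar)$ be irreducible and choose $n$ with
$T\subset\Ubar_n$. The quantum trace is an invariant functional on $V\ot V^\ast$
which does not vanish on $v\ot f$. Hence $1=\sum_ic_{g_i,v}c_{h_i,f}$ for
suitable $g_i,h_i$. Inserting this sum between the two factors one finds
\begin{align}\label{square}
  c'c\in(\B^+)^2\quad\text{if $c',c\in\cA^+$ transform under $K$ like $f$ and
  $v$, respectively.}
\end{align}
This applies to $c_{h,f}c_{g,v}$ if both $h$ and $g$ have positive depth.
Therefore
\begin{align*}
  \rho_n(T)\subset(\ker v\ot v)\oplus\C\xi_n\oplus(f\ot\ker f).
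\end{align*}
The three summands are $K$-modules without common weights, so $\rho_n(T)$ lies in
one of them. It is not the second, as $\bar1$ is not primitive. The automorphism
$E_i\leftrightarrow F_i$, $K_i\mapsto K_i^{-1}$ reverses the coproduct, preserves
$P(\Ubar)$, and changes the sign of all weights. So we may assume that it is the
third.

Let $u\in T$ be a highest weight vector and write $u\xi_n=f\ot w$. Then $E_jw=0$
for $j\in S$ and $w\notin\C v$, hence $E_sw\neq0$ for some $s\notin S$. Choose
$b\in\B_{-\alpha_s}$ with $b(F_s)\neq0$, and let $g\in V^\ast$ be a weight vector
of positive depth. Multiply (\ref{RTT}) for $c=c_{g,v}$, $c'=b$ by $c_{v,f}$ from
the left. By (\ref{square}) this gives
\begin{align*}
  \sum_t(c_{v,f}\,c_{g\circ x_t,v})(b\ra y_t)\in\C\,(c_{v,f}\,b)\,c_{g,v}
  \subset(\B^+)^2.
\end{align*}
The first factor of each summand lies in $\B^+$. Evaluation at $u$ therefore
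yields $\sum_tg(x_tw)\,b(y_t)=0$, that is, $g(E_sw)=0$. Thus $0\neq E_sw\in\C v$.
Consequently $w\in\C F_sv$ and $u\in\C\bar F_s$.
\end{proof}

\begin{theorem}
  Up to isomorphism $\C_q[G/L_S]$ has exactly $2(r-\#S)$ finite dimensional
  irreducible left covariant first order differential calculi. Their quantum
  tangent spaces are $K\bar E_s$ and $K\bar F_s$, $s\notin S$.
\end{theorem}
\begin{proof}
For each module $T$ in Lemma \ref{prim} the space $\C\vep\oplus T$ satisfies
(\ref{tangent}). It suffices to show that every finite dimensional
$T^\vep\neq\C\vep$ satisfying (\ref{tangent}) contains one of these modules.
Theorem \ref{main} gives $T^\vep\subset\Ubar$. Choose a nonzero
$u\in T^\vep\cap\Ubar_k$ with $\vep(u)=0$ and $k$ minimal. By (\ref{cop}) and
(\ref{tangent})
\begin{align*}
  \varDelta u-u\ot\bar1\in(T^\vep\cap\Ubar_{k-1})\ot\Ubar=\bar1\ot\Ubar.
\end{align*}
Applying the counit to the first factor shows that $u$ is primitive. Hence
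$Ku\subset T^\vep$ contains an irreducible submodule of $P(\Ubar)$.
\end{proof}

For an irreducible flag manifold $r-\#S=1$, and one recovers the two calculi of
Heckenberger and Kolb.

\begin{thebibliography}{HK04}

\bibitem[Ben]{Ben} J.~Benner, \emph{Codifferential calculi on quantum
homogeneous spaces}, arXiv:2606.09687.

\bibitem[DS]{DS} M.~S.~Dijkhuizen and J.~V.~Stokman, \emph{Quantized flag
manifolds and irreducible $*$-representations}, Comm. Math. Phys. \textbf{203}
(1999), 297--324.

\bibitem[HK03]{HK03} I.~Heckenberger and S.~Kolb, \emph{Differential calculus on
quantum homogeneous spaces}, Lett. Math. Phys. \textbf{63} (2003), 255--264.

\bibitem[HK04]{HK04} I.~Heckenberger and S.~Kolb, \emph{The locally finite part
of the dual coalgebra of quantized irreducible flag manifolds}, Proc. London
Math. Soc. (3) \textbf{89} (2004), 457--484, arXiv:math/0301244.

\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Lectures on quantum groups}, Amer. Math.
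Soc., 1996.

\bibitem[Jos]{Jos} A.~Joseph, \emph{Quantum groups and their primitive ideals},
Springer, 1995.

\bibitem[KS]{KS} A.~Klimyk and K.~Schm\"udgen, \emph{Quantum groups and their
representations}, Springer, 1997.

\bibitem[LS]{LS} S.~Levendorskii and Y.~Soibelman, \emph{Algebras of functions on
compact quantum groups, Schubert cells and quantum tori}, Comm. Math. Phys.
\textbf{139} (1991), 141--170.

\bibitem[Lus]{Lus} G.~Lusztig, \emph{Introduction to quantum groups},
Birkh\"auser, 1993.

\bibitem[Mat]{Mat} M.~Matassa, \emph{Equivariant quantizations of the positive
nilradical and covariant differential calculi}, arXiv:2404.18544.

\bibitem[OS]{OS} R.~\'O~Buachalla and P.~Somberg, \emph{Lusztig's quantum root
vectors and a Dolbeault complex for the A-series full quantum flag manifolds},
arXiv:2312.13493.

\bibitem[PRV]{PRV} K.~R.~Parthasarathy, R.~Ranga~Rao, and V.~S.~Varadarajan,
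\emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann.
of Math. \textbf{85} (1967), 383--429.

\bibitem[Sto]{Sto} J.~V.~Stokman, \emph{The quantum orbit method for generalized
flag manifolds}, Math. Res. Lett. \textbf{10} (2003), 469--481.

\bibitem[Tan]{Tan} T.~Tanisaki, \emph{Differential calculus on quantized
irreducible flag manifolds}, arXiv:2609.13687.

\end{thebibliography}

\end{document}
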